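\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,
            linkcolor=blue!45!black,
            citecolor=blue!45!black,
            urlcolor=blue!45!black]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cpn}{\operatorname{cp}}
\newcommand{\ccn}{\operatorname{cc}}
\newcommand{\me}{\overline e}

\title{The exact maximum difference between clique partition\\
and clique covering numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

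\maketitle

\begin{abstract}
Let $f(n)$ be the largest value of $\cpn(G)-\ccn(G)$ over all $n$-vertex graphs
$G$, where $\cpn$ and $\ccn$ are the clique partition number and the clique
covering number. Answering a question of Erd\H{o}s, Faudree, and Ordman, Ning
recently showed that $\lfloor n^2/4\rfloor-f(n)$ has order $n^{4/3}$. We
determine $f(n)$ exactly for every $n\geq10^{12}$, together with all extremal
graphs. Each of them is the join of two disjoint unions of cliques, and the
cliques on one side are about twice as large as those on the other. In
particular,
$f(n)=\frac{n^2}{4}-\frac{3}{2^{5/3}}n^{4/3}+\frac34n+O(n^{2/3})$.
We also prove that the maximum of $\cpn(G)$ subject to $\ccn(G)\leq t$ is
$n^2/4-(1+o(1))n^2/\sqrt{8t}$ whenever $t\to\infty$ and $t=o(n^2)$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A family of cliques of a graph
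$G$ is a \emph{clique cover} if every edge of $G$ lies in at least one member,
and a \emph{clique partition} if every edge lies in exactly one member. The
smallest sizes of such families are the \emph{clique covering number} $\ccn(G)$
and the \emph{clique partition number} $\cpn(G)$. By a theorem of Erd\H{o}s,
Goodman, and P\'osa~\cite{EGP}, if $G$ has $n$ vertices then
\begin{equation}
 \ccn(G)\leq\cpn(G)\leq\left\lfloor\frac{n^2}{4}\right\rfloor,
 \label{eq:EGP}
\end{equation}
and both inequalities are equalities for the balanced complete bipartite graph.

To measure how far apart the two parameters can be, let
\[
 f(n)=\max_{|V(G)|=n}\bigl(\cpn(G)-\ccn(G)\bigr)
 \quad\text{and}\quad
 g(n)=\left\lfloor\frac{n^2}{4}\right\rfloor-f(n).
\]
The study of $f(n)$ goes back to a question from 1982, reported in~\cite{CEOP}.

\begin{problem}[Erd\H{o}s]\label{Prob:Erdos}
How large can $\cpn(G)-\ccn(G)$ be for a graph $G$ on $n$ vertices?
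\end{problem}

Caccetta, Erd\H{o}s, Ordman, and Pullman~\cite{CEOP} showed that
$g(n)=O(n^{3/2})$. Erd\H{o}s, Faudree, and Ordman asked whether $g(n)=O(n)$;
see \cite[Problem~66]{ChungProblems} and \cite[Question~6.32]{FRS}.
Ning~\cite{Ning} recently gave a negative answer by proving that
$g(n)=\Theta(n^{4/3})$. The lower bound for $g(n)$ in that proof is
$5\cdot10^{-5}n^{4/3}$. The upper bound comes from the join of two copies of
$hK_k$, which for the best choice of $h$ and $k$ gives
$g(n)\leq(0.982\ldots+o(1))n^{4/3}$.

In this paper, we solve Problem~\ref{Prob:Erdos} exactly for large $n$. For
integers $1\leq x\leq m$, let $U(m,x)$ be the $m$-vertex graph consisting of
$x$ disjoint cliques whose orders differ by at most one, and let $\tau(m,x)$ be
its number of edges. Put
\[
 \Phi(a,b,x,y)=ab-xy-\tau(a,x)-2\tau(b,y)
\]
and
\[
 F(n)=\max\bigl\{\Phi(a,b,x,y):\ a+b=n,\ 1\leq x\leq a,\ 1\leq y\leq b\bigr\},
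\]
where $a,b,x,y$ are integers. A quadruple attaining this maximum is called
\emph{optimal}. We write $G_1\vee G_2$ for the join of $G_1$ and $G_2$.

\begin{theorem}\label{Thm:Main}
For every $n\geq10^{12}$, we have $f(n)=F(n)$. Moreover, an $n$-vertex graph
$G$ satisfies $\cpn(G)-\ccn(G)=f(n)$ if and only if
$G\cong U(a,x)\vee U(b,y)$ for an optimal quadruple $(a,b,x,y)$.
\end{theorem}

Evaluating $F(n)$ gives the sharp constant in Ning's theorem and two further
terms, the second of which oscillates. Let $\theta_n\in[0,1]$ be the distance
from $(2n)^{1/3}$ to the nearest even integer, and let
$\psi(\theta)=\min\{3\theta^2,\,3\theta^2-3\theta+1\}$.

\begin{theorem}\label{Thm:Expansion}
As $n\to\infty$,
\[
 g(n)=\frac{3}{2^{5/3}}\,n^{4/3}-\frac34\,n
      +\frac{\psi(\theta_n)}{8}\,(2n)^{2/3}+O(n^{1/3}).
\]
In every extremal graph, both sides of the join have $n/2+O(1)$ vertices, and
the cliques have order $(2n)^{1/3}+O(1)$ on one side and
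$\frac12(2n)^{1/3}+O(1)$ on the other.
\end{theorem}

Thus, $g(n)/n^{4/3}\to3/2^{5/3}=0.9449\ldots$, and the symmetric construction
is not asymptotically optimal. The same method describes the trade-off between
the two parameters at all intermediate scales of the covering number.

\begin{theorem}\label{Thm:Tradeoff}
If $t=t(n)\to\infty$ and $t=o(n^2)$, then
\[
 \max\bigl\{\cpn(G):\ |V(G)|=n,\ \ccn(G)\leq t\bigr\}
 =\frac{n^2}{4}-(1+o(1))\frac{n^2}{\sqrt{8t}}.
\]
\end{theorem}

We have not optimized the threshold $10^{12}$. The inequality $f(n)\geq F(n)$
holds for every $n\geq2$, but our proof does not decide whether equality holds
below the threshold.

Several earlier ideas enter the proofs. The lower bound for $\cpn$ is an
inequality of Erd\H{o}s, Faudree, and Ordman~\cite{EFO}, applied to an
asymmetric version of Ning's graphs. Lemmas~\ref{Lem:Cover} and~\ref{Lem:Cut}
are essentially from~\cite{Ning}, and we include their proofs. In related work,
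Zhang~\cite{Zhang} proved for large $n$ the conjecture of Erd\H{o}s that every
$n$-vertex graph has a clique partition $\mathcal Q$ with
$\sum_{Q\in\mathcal Q}(|Q|-1)\leq\lfloor n^2/4\rfloor$; an asymptotic version
is due to Balogh, He, Krueger, Nguyen, and Wigal~\cite{BHKNW}. Zhang's proof
also uses cliques of order at most four across a nearly complete cut. It sets
aside exceptional vertices and extends internal edges greedily to triangles
while limiting the use of each apex, as we do in Lemmas~\ref{Lem:Exceptional}
and~\ref{Lem:Packing}.

\medskip

\noindent
{\bf Outline of the proof.}
The graph $U(a,x)\vee U(b,y)$ has a cover by $xy$ cliques, and the inequality
of Erd\H{o}s, Faudree, and Ordman then gives $f(n)\geq F(n)$. This inequality
charges the edges of one side once and those of the other side twice, which
explains the ratio $2:1$ in Theorem~\ref{Thm:Expansion}.

For the upper bound, we show that the inequality is tight for an extremal
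graph. Such a graph is close to a complete bipartite graph. We remove its few
exceptional vertices, each of which contributes less than an ordinary vertex
would. We then take a maximal packing of copies of $K_4$ with two vertices on
each side, and put the remaining internal edges into triangles. The main point
is that the packing exhausts the internal edges of one side. If it did not,
both sides would contain large sparse sets, and the covering number would be
too large. Tur\'an's theorem, applied to each side, now gives the exact bound
and the extremal graphs.

\medskip

\noindent
{\bf Organization.}
Section~\ref{sec:preliminaries} collects notation and known results.
Section~\ref{sec:lower} contains the construction and the evaluation of $F(n)$.
The upper bound and the proofs of Theorems~\ref{Thm:Main}--\ref{Thm:Tradeoff}
are in Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:preliminaries}

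For disjoint sets $X,Y\subseteq V(G)$, we write $e(X)$ for the number of edges
of $G[X]$, $e(X,Y)$ for the number of edges of $G$ between $X$ and $Y$, and
$\me(X,Y)=|X||Y|-e(X,Y)$. The number of neighbors of $v$ in $X$ is $d(v,X)$,
and $\alpha$ denotes the independence number. When two sides $A$ and $B$ are
fixed, a pair of vertices is \emph{internal} if it lies in one side, and
\emph{crossing} if it meets both. Members of clique covers and partitions have
at least two vertices.

The following properties of $\tau$ are immediate from the definition. If $k$ is
a positive integer, then
\begin{equation}
 \tau(m,x)=km-\binom{k+1}{2}x
 \qquad\text{for }\frac{m}{k+1}\leq x\leq\frac mk.
 \label{eq:tau-linear}
\end{equation}
Since $U(m+1,x)$ arises by enlarging a smallest clique of $U(m,x)$, and since
all degrees in $U(m,x)$ are at most $(m-1)/x$, we also have
\begin{equation}
 \tau(m+1,x)-\tau(m,x)=\left\lfloor\frac mx\right\rfloor
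 \quad\text{and}\quad
 \tau(m,x)\leq\frac{m(m-1)}{2x}.
 \label{eq:tau-facts}
\end{equation}

Our starting point for the upper bound is a strengthening of \eqref{eq:EGP}.

\begin{theorem}[Gy\H{o}ri--Kostochka~\cite{GyoriKostochka},
Chung~\cite{ChungDecomposition}, and Kahn~\cite{Kahn}]\label{Thm:Weighted}
The edges of any $n$-vertex graph can be partitioned into cliques whose orders
sum to at most $2\lfloor n^2/4\rfloor$.
\end{theorem}

We need Tur\'an's theorem in its complementary form.

\begin{theorem}[Tur\'an~\cite{Turan}]\label{Thm:Turan}
Let $H$ be a graph with $m\geq1$ vertices and $\alpha(H)=x$. Then
$e(H)\geq\tau(m,x)$, with equality only if $H\cong U(m,x)$. In particular,
\begin{equation}
 \alpha(H)\geq\frac{m^2}{2e(H)+m}.
 \label{eq:Turan}
\end{equation}
\end{theorem}

The last two lemmas bound the clique parameters from below.

\begin{lemma}[Erd\H{o}s--Faudree--Ordman {\cite[Lemma~4]{EFO}}]\label{Lem:EFO}
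If $V(G)=A\mathbin{\dot\cup}B$, then
$\cpn(G)\geq e(A,B)-e(A)-2e(B)$.
\end{lemma}

\begin{proof}
Give weight $1$ to crossing edges, $-1$ to edges in $A$, and $-2$ to edges in
$B$. A clique with $i$ vertices in $A$ and $j$ vertices in $B$ has weight
\[
 ij-\binom i2-2\binom j2=1-\frac{(i-j)(i-j-1)}2-\frac{(j-1)(j-2)}2\leq1.
\]
Now sum over the members of a minimum clique partition.
\end{proof}

\begin{lemma}[see {\cite[Lemma~4.5]{Ning}}]\label{Lem:Cover}
If $I$ and $J$ are disjoint independent sets in $G$, then
$\ccn(G)\geq|I||J|-\me(I,J)$.
\end{lemma}

\begin{proof}
No clique contains two of the edges between $I$ and $J$.
\end{proof}

\section{The lower construction}\label{sec:lower}

For integers $1\leq x\leq a$ and $1\leq y\leq b$, define
\[
 G_{a,b,x,y}=U(a,x)\vee U(b,y).
\]

\begin{proposition}\label{Prop:Construction}
We have
\[
 \ccn(G_{a,b,x,y})\leq xy
 \quad\text{and}\quad
 \cpn(G_{a,b,x,y})\geq ab-\tau(a,x)-2\tau(b,y).
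\]
Consequently, $f(n)\geq F(n)$ for every $n\geq2$.
\end{proposition}

\begin{proof}
A component of $U(a,x)$ and a component of $U(b,y)$ together form a clique, and
these $xy$ cliques cover all edges. The second inequality is
Lemma~\ref{Lem:EFO} for the two sides of the join.
\end{proof}

Throughout this section, put $\kappa=(2n)^{1/3}$. The choice $y=2x$ already
gives the right leading constant.

\begin{corollary}\label{Cor:Lower}
If $x$ is an integer with $1\leq x\leq n/4$, then
$G=G_{\lceil n/2\rceil,\lfloor n/2\rfloor,x,2x}$ satisfies
\[
 \ccn(G)\leq2x^2
 \quad\text{and}\quad
 \cpn(G)\geq\left\lfloor\frac{n^2}{4}\right\rfloor-\frac{n^2}{4x}.
\]
Moreover, $F(n)\geq n^2/4-0.95\,n^{4/3}$ for $n\geq10^{12}$.
\end{corollary}

\begin{proof}
By \eqref{eq:tau-facts}, each of $\tau(\lceil n/2\rceil,x)$ and
$2\tau(\lfloor n/2\rfloor,2x)$ is at most $n^2/(8x)$. The first assertion now
follows from Proposition~\ref{Prop:Construction}. For $n\geq10^{12}$ and
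$x=\lceil\kappa^2/4\rceil$, the same estimates give
\[
 \frac{n^2}{4}-F(n)\leq\frac14+\frac{n^2}{4x}+2x^2
 \leq\frac38\kappa^4+\kappa^2+\frac94
 <0.945\,n^{4/3}+2n^{2/3}<0.95\,n^{4/3}.\qedhere
\]
\end{proof}

The finer behavior of $F(n)$ is governed by the fact that clique orders are
integers.

\begin{proposition}\label{Prop:Expansion}
As $n\to\infty$,
\[
 \frac{n^2}{4}-F(n)=\frac34n(\kappa-1)+\frac{\psi(\theta_n)}{8}\kappa^2+O(\kappa).
\]
Every optimal quadruple satisfies $a/x=\kappa+O(1)$, $b/y=\kappa/2+O(1)$, and
$a-b=O(1)$.
\end{proposition}

\begin{proof}
Use \eqref{eq:tau-linear} to define $\tau(m,x)$ for all real $x\in(0,m]$. The
pieces agree at their endpoints, where $\tau(m,m/k)=m(k-1)/2$. For $a=n/2+d$
and $b=n/2-d$, put
\[
 \Psi(a,b,x,y)=\frac{n^2}{4}-\Phi(a,b,x,y)=d^2+xy+\tau(a,x)+2\tau(b,y).
\]
For fixed $a$ and $b$, this function is affine in each of $x$ and $y$ on every
rectangle
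\begin{equation}
 \left[\frac a{k+1},\frac ak\right]\times\left[\frac b{l+1},\frac bl\right],
 \label{eq:rectangle}
\end{equation}
where $k$ and $l$ are positive integers. So its minimum on such a rectangle is
attained at a corner. Write
\[
 u=k-\kappa,\qquad v=2l-\kappa,\qquad E_0=\frac34n(\kappa-1),\qquad
 h(\xi,\eta)=\xi+\eta+\frac1{\xi\eta}-3.
\]
Using $n=\kappa^3/2$, we find that the values at corners are
\begin{align}
 \Psi\left(a,b,\frac ak,\frac bl\right)
 &=d^2+\frac{ab}{kl}+\frac{a(k-1)}2+b(l-1)\label{eq:corner1}\\
 &=E_0+\frac{\kappa^4}{8}\,h\left(1+\frac u\kappa,1+\frac v\kappa\right)
   +\left(1-\frac1{kl}\right)d^2+\frac{u-v+1}{2}\,d.\label{eq:corner2}
\end{align}
By the arithmetic--geometric mean inequality, $h$ is positive on $(0,\infty)^2$
except at $(1,1)$. Near that point,
\begin{equation}
 h(1+\xi,1+\eta)=Q(\xi,\eta)+O(|\xi|^3+|\eta|^3),
 \qquad\text{where }Q(\xi,\eta)=\xi^2+\xi\eta+\eta^2.
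 \label{eq:Taylor}
\end{equation}

We first minimize $Q(u,v)$ over $k$ and $l$. We have
\[
 Q(u,v)=\frac{(k-2l)^2}{4}+3\left(\frac{k+2l}{2}-\kappa\right)^2.
\]
If $k=2l$, then $(k+2l)/2$ ranges over the positive even integers, and the
minimum is $3\theta_n^2$. If $|k-2l|=1$, then $(k+2l)/2$ ranges over
$\frac32,\frac52,\ldots$, and the minimum is
$\frac14+3(\theta_n-\frac12)^2=3\theta_n^2-3\theta_n+1\leq1$. In all other
cases $Q(u,v)\geq1$. Hence the minimum is $\psi(\theta_n)$.

Take $k$ and $l$ attaining this minimum, so that $u,v=O(1)$, and take
$a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$. By \eqref{eq:corner2} and
\eqref{eq:Taylor}, the value at $(a/k,b/l)$ is
$E_0+\psi(\theta_n)\kappa^2/8+O(\kappa)$. The sides of the rectangle
\eqref{eq:rectangle} have length $\Theta(\kappa)$, so it contains the point
$(\lfloor a/k\rfloor,\lfloor b/l\rfloor)$. On this rectangle
$x=\kappa^2/4+O(\kappa)$ and $y=\kappa^2/2+O(\kappa)$, and therefore
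\[
 \frac{\partial\Psi}{\partial x}=y-\binom{k+1}2=O(\kappa),
 \qquad
 \frac{\partial\Psi}{\partial y}=x-l(l+1)=O(\kappa).
\]
Thus rounding $x$ and $y$ down changes $\Psi$ by $O(\kappa)$, and
\begin{equation}
 \frac{n^2}{4}-F(n)\leq E_0+\frac{\psi(\theta_n)}8\kappa^2+O(\kappa).
 \label{eq:F-lower}
\end{equation}

Conversely, let $(a,b,x,y)$ be optimal. Passing to a suitable corner of a
rectangle containing $(x,y)$, we obtain positive integers $k,l$ such that
$|k-a/x|\leq1$, $|l-b/y|\leq1$, and $\Psi(a,b,a/k,b/l)\leq n^2/4-F(n)$. The
four terms in \eqref{eq:corner1} are nonnegative, so each of them is
$O(\kappa^4)$. It follows in turn that $d=O(\kappa^2)$, that
$a,b=\Theta(\kappa^3)$, that $k,l=O(\kappa)$, and that $kl=\Omega(\kappa^2)$.
Hence $(k/\kappa,2l/\kappa)$ lies in a fixed compact subset of $(0,\infty)^2$.
By \eqref{eq:Taylor} and compactness, the second term of \eqref{eq:corner2} is
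at least $c\kappa^2(u^2+v^2)$ for an absolute constant $c>0$. As $kl\geq2$, the
last two terms sum to at least $-(u-v+1)^2/8$. Therefore
\begin{equation}
 \frac{n^2}{4}-F(n)\geq E_0+c\kappa^2(u^2+v^2)-\frac{(u-v+1)^2}{8}.
 \label{eq:F-rough}
\end{equation}
Comparison with \eqref{eq:F-lower} gives $u,v=O(1)$, which proves the
assertions on $a/x$ and $b/y$. A second application of \eqref{eq:corner2} and
\eqref{eq:Taylor} now gives
\[
 \frac{n^2}{4}-F(n)\geq E_0+\frac{\kappa^2}{8}Q(u,v)-O(\kappa)
 \geq E_0+\frac{\psi(\theta_n)}8\kappa^2-O(\kappa).
\]

Finally, $a/x-2b/y=O(1)$. By \eqref{eq:tau-facts}, replacing $(a,b)$ with
$(a-1,b+1)$ or with $(a+1,b-1)$ changes $\Phi$ by $a-b+O(1)$ or by $b-a+O(1)$,
respectively. Neither change is positive, so $a-b=O(1)$.
\end{proof}

For $n=4j^3$ with $j$ a large integer, this proof gives a closed formula. Here
$\kappa=2j$, and $u,v,d$ are integers. If $(u,v)\neq(0,0)$, the right-hand side
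of \eqref{eq:F-rough} exceeds $E_0$. If $u=v=0$, then \eqref{eq:corner2} is at
least $E_0$, with equality for $d=0$, in which case $a/k$ and $b/l$ are
integers. Hence $F(4j^3)=4j^6-6j^4+3j^3$, and the corresponding graph is
$(j^2K_{2j})\vee(2j^2K_j)$.

\section{The upper bound}\label{sec:upper}

In this section, $G$ is a graph on $n$ vertices and
\[
 \delta=\frac{n^2}{4}-\cpn(G),
\]
which is nonnegative by \eqref{eq:EGP}. Our goal is the following statement.

\begin{proposition}\label{Prop:Upper}
If $n\geq10^{12}$ and $\cpn(G)-\ccn(G)\geq F(n)$, then equality holds, and
$G\cong G_{a,b,x,y}$ for an optimal quadruple $(a,b,x,y)$.
\end{proposition}

The first lemma says that $G$ is close to a complete bipartite graph. Its proof
follows \cite[Lemmas~4.2--4.4 and~4.6]{Ning}, with the maximum-degree argument
of~\cite{Furedi} in the stability step.

\begin{lemma}\label{Lem:Cut}
If $\delta\leq n^2/10^4$, then every maximum cut $(A_0,B_0)$ of $G$ satisfies
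\[
 \me(A_0,B_0)+\left(|A_0|-\frac n2\right)^2\leq6\delta
 \quad\text{and}\quad
 e(A_0)+e(B_0)\leq30\delta.
\]
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be a clique partition with the least possible sum of orders,
and suppose that $r$ of its members have order at least three.
Theorem~\ref{Thm:Weighted} gives $2|\mathcal Q|+r\leq n^2/2$, while
$|\mathcal Q|\geq n^2/4-\delta$. So $r\leq2\delta$, and the members of order
two form a spanning subgraph $H$ with $e(H)\geq n^2/4-3\delta$. There is no
triangle in $H$, since using it in place of its three edges would lower the sum
of orders.

Let $X$ be the neighborhood in $H$ of a vertex of maximum degree in $H$, and
let $Y=V(G)\setminus X$. Then $X$ is independent in $H$, and
\[
 e(H)+e(H[Y])=\sum_{v\in Y}d_H(v)\leq|X||Y|
 =\frac{n^2}{4}-\left(|X|-\frac n2\right)^2.
\]
Hence $e(H[Y])\leq3\delta$ and $\bigl||X|-n/2\bigr|\leq\sqrt{3\delta}$. It
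follows that $e(X,Y)\geq n^2/4-6\delta$, and so $\mu=\me(X,Y)$ is at most
$6\delta$. Restricting $\mathcal Q$ to $X$ and to $Y$ shows that $\cpn(G[X])$
and $\cpn(G[Y])$ are at most $r+3\delta\leq5\delta$.

Let $M=\max\{|X|,|Y|\}$. The bound on $\delta$ gives $|X|,|Y|\geq0.9M$. Choose
$\ell:V(G)\to\mathbb Z_M$ that is injective on each of $X$ and $Y$. For
$c\in\mathbb Z_M$, consider the triples $uvz$ such that $uv\in E(G[X])$,
$z\in Y$, and $\ell(z)=\ell(u)+\ell(v)+c$. By averaging, some $c$ gives at
least $0.9e(X)$ triples. No pair of vertices lies in two of them, so at most
$\mu$ of them are not triangles. We obtain $T\geq0.9e(X)-\mu$ edge-disjoint
triangles. Together with a minimum clique partition of $G[Y]$ and the remaining
single edges, they show that
\[
 \frac{n^2}{4}-\delta\leq e(X,Y)+e(X)-2T+5\delta
 \leq\frac{n^2}{4}-0.8e(X)+\mu+5\delta.
\]
Thus $e(X)\leq15\delta$. The argument of this paragraph is symmetric in $X$ and
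$Y$, so $e(Y)\leq15\delta$ as well.

A maximum cut has at least $e(X,Y)\geq n^2/4-6\delta$ crossing edges, and hence
at most $30\delta$ internal edges. These are the two required inequalities.
\end{proof}

For the next two lemmas, let $\sigma$ be a real number such that
\begin{equation}
 1\leq\sigma\leq\frac{n}{10^4}
 \quad\text{and}\quad
 \delta\leq\sigma^2.
 \label{eq:sigma}
\end{equation}
Fix a maximum cut $(A_0,B_0)$. For a vertex $v$, let $\beta(v)$ be the number
of its neighbors on its own side plus the number of its non-neighbors on the
other side. Define
\[
 S=\{v:\beta(v)>24\sigma\},\qquad s=|S|,\qquad
 A=A_0\setminus S,\qquad B=B_0\setminus S.
\]
Lemma~\ref{Lem:Cut} gives $\sum_v\beta(v)\leq72\sigma^2$, and therefore
\begin{equation}
 s\leq3\sigma,\qquad |A|,|B|\geq\frac n2-6\sigma,\qquad
 \me(A,B)\leq6\sigma^2,\qquad e(A)+e(B)\leq30\sigma^2.
 \label{eq:basic}
\end{equation}
From now on, the two sides are $A$ and $B$. We first dispose of the edges that
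meet $S$.

\begin{lemma}\label{Lem:Exceptional}
There is a set $R$ of crossing edges, at most $s$ at each vertex, such that
\[
 \cpn(G)\leq\cpn\bigl(G[A\cup B]-R\bigr)+|R|+s\left(\frac n2-8\sigma\right).
\]
\end{lemma}

\begin{proof}
Let $v\in S$, and suppose by symmetry that $v\in A_0$. Since the cut is
maximum,
\[
 0\leq d(v,B_0)-d(v,A_0)=|B_0|-\beta(v)\leq\frac n2+\sqrt6\,\sigma-24\sigma.
\]
Deleting $S$ changes this difference by at most $3\sigma$. Hence every $v\in S$
satisfies
\begin{equation}
 |d(v,A)-d(v,B)|\leq\frac n2-18.5\sigma.
 \label{eq:imbalance}
\end{equation}

Process the vertices of $S$ in any order. For $v\in S$, choose a maximal
matching $M_v$ among those edges between $N(v)\cap A$ and $N(v)\cap B$ that
belong to no earlier matching. Let $r$ be the smaller of the numbers of
unmatched vertices in $N(v)\cap A$ and in $N(v)\cap B$, and select $r$
unmatched vertices from each of these sets. By maximality, each of the $r^2$
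crossing pairs of selected vertices is a non-edge or belongs to an earlier
matching. One matching contains at most $r$ of these pairs. By
\eqref{eq:basic},
\[
 r^2\leq6\sigma^2+3\sigma r,
\]
so $r<4.5\sigma$. By \eqref{eq:imbalance}, the number of neighbors of $v$ in
$A\cup B$ not covered by $M_v$ is
\[
 |d(v,A)-d(v,B)|+2r\leq\frac n2-9.5\sigma.
\]

Let $R=\bigcup_{v\in S}M_v$. Joining each $v\in S$ to the edges of $M_v$
produces $|R|$ edge-disjoint triangles. They cover $R$ and all but at most
\[
 s\left(\frac n2-9.5\sigma\right)+\binom s2\leq s\left(\frac n2-8\sigma\right)
\]
of the edges meeting $S$. Take each of these leftover edges as a clique.
\end{proof}

The rest of the graph is partitioned into edges, triangles, and copies of
$K_4$.

\begin{lemma}\label{Lem:Packing}
There is an integer $q$ with $0\leq q\leq\min\{e(A),e(B)\}$ such that
\begin{equation}
 \cpn(G)\leq e(A,B)-e(A)-e(B)-q+s\left(\frac n2-8\sigma\right)
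 \label{eq:packing}
\end{equation}
and the following holds. If $q<e(B)$, then there is $A'\subseteq A$ with
$|A'|\geq n/2-108\sigma$ and $e(A')\leq q$; and the same is true with $A$ and
$B$ interchanged.
\end{lemma}

\begin{proof}
Take $R$ from Lemma~\ref{Lem:Exceptional}, and put $G'=G[A\cup B]-R$. Let
$\mathcal K$ be a maximal family of edge-disjoint copies of $K_4$ in $G'$, each
with two vertices in $A$ and two in $B$, and let $q=|\mathcal K|$. Each member
has exactly one edge in each side, so $q\leq\min\{e(A),e(B)\}$. Call an edge of
$G'$ \emph{free} if it lies in no member of $\mathcal K$. Call a crossing pair
\emph{blocked} if it is not a free edge of $G'$.

Suppose that $u\in A\cup B$ has $i$ neighbors on its own side and $j$
non-neighbors on the other side, and lies in $i'$ members of $\mathcal K$. Then
$i'\leq i$ and $i+j\leq24\sigma$. There are at most $j+s+2i'$ blocked pairs and
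exactly $i-i'$ free internal edges at $u$, and
\begin{equation}
 (j+s+2i')+(i-i')\leq2(i+j)+s\leq51\sigma.
 \label{eq:load}
\end{equation}

If $q<e(B)$, then $B$ contains a free edge $uv$. Let $A'$ consist of the
vertices $w\in A$ for which $uw$ and $vw$ are both free. By \eqref{eq:basic}
and \eqref{eq:load}, $|A'|\geq n/2-108\sigma$. A free edge in $A'$ would form
with $uv$ a copy of $K_4$ that could be added to $\mathcal K$. So every edge in
$A'$ lies in a member of $\mathcal K$, and $e(A')\leq q$. The case $q<e(A)$ is
symmetric.

We now extend the free internal edges, one at a time, to edge-disjoint
triangles of free edges. Each triangle has its \emph{apex} on the side opposite
to its internal edge, and no vertex may be an apex more than
$\lceil\sigma\rceil\leq2\sigma$ times. Suppose that $uv$ is the next edge. An
earlier triangle containing $u$ uses either one crossing edge and one free
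internal edge at $u$, or two crossing edges at $u$ if $u$ is its apex. By
\eqref{eq:load}, at most $51\sigma+4\sigma=55\sigma$ crossing pairs at $u$ are
blocked or already used, and the same holds at $v$. By \eqref{eq:basic}, at
most $30\sigma$ vertices have already been an apex $\lceil\sigma\rceil$ times.
Thus at most $140\sigma<n/2-6\sigma$ vertices of the opposite side are
excluded, and an apex for $uv$ exists.

Put $L=e(A)+e(B)$. The $q$ copies of $K_4$ and the $L-2q$ triangles cover all
internal edges and $4q+2(L-2q)=2L$ crossing edges. Taking the other crossing
edges of $G'$ singly, we get
\[
 \cpn(G')\leq q+(L-2q)+\bigl(e(A,B)-|R|-2L\bigr)=e(A,B)-|R|-L-q.
\]
Lemma~\ref{Lem:Exceptional} now gives \eqref{eq:packing}.
\end{proof}

By \eqref{eq:basic}, we have $|A||B|+s(n/2-8\sigma)\leq(|A|+s)|B|\leq n^2/4$.
Therefore \eqref{eq:packing} implies
\begin{equation}
 \delta\geq\me(A,B)+e(A)+e(B)+q.
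 \label{eq:delta}
\end{equation}
It remains to bring in the covering number.

\begin{proof}[Proof of Proposition~\ref{Prop:Upper}]
Put $\sigma=n^{2/3}$. By Corollary~\ref{Cor:Lower},
\[
 \delta+\ccn(G)\leq\frac{n^2}{4}-F(n)\leq0.95\,n^{4/3}.
\]
As $n\geq10^{12}$, condition \eqref{eq:sigma} holds. Take $A,B,S$ and $q$ as
above, and write
\[
 a=|A|,\qquad b=|B|,\qquad x=\alpha(G[A]),\qquad y=\alpha(G[B]).
\]
Lemma~\ref{Lem:Cover} gives
\begin{equation}
 \ccn(G)\geq xy-\me(A,B).
 \label{eq:cover}
\end{equation}
Adding \eqref{eq:delta} and \eqref{eq:cover}, we obtain
\begin{equation}
 xy+e(A)+e(B)+q\leq0.95\,n^{4/3}.
 \label{eq:budget}
\end{equation}

We claim that $q=\min\{e(A),e(B)\}$. Otherwise, by Lemma~\ref{Lem:Packing},
each of $A$ and $B$ has a subset that spans at most $q$ edges and has at least
$n/2-108\sigma\geq m$ vertices, where $m=0.489n$. Put $z=q+m/2$. Applying
\eqref{eq:Turan} to these subsets gives $x,y\geq m^2/(2z)$. By the
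arithmetic--geometric mean inequality, the left-hand side of \eqref{eq:budget}
is at least
\[
 \frac{m^4}{4z^2}+3q
 =\frac{m^4}{4z^2}+\frac{3z}{2}+\frac{3z}{2}-\frac{3m}{2}
 \geq3\left(\frac{9m^4}{16}\right)^{1/3}-n
 >0.953\,n^{4/3}-n.
\]
Since $n\leq10^{-4}n^{4/3}$, this contradicts \eqref{eq:budget} and proves the
claim. By symmetry, we may assume that $q=e(B)$.

We have $a,b\geq0.49n$ by \eqref{eq:basic}, and $e(A),e(B),xy\leq\sigma^2$ by
\eqref{eq:budget}. Hence \eqref{eq:Turan} gives
$x,y\geq(0.49n)^2/(3\sigma^2)>\sigma/13$, and it follows that $x<13\sigma$. In
particular,
\begin{equation}
 \frac nx\leq\sigma
 \quad\text{and}\quad
 a\geq2x.
 \label{eq:x-range}
\end{equation}
By \eqref{eq:tau-facts} and \eqref{eq:x-range},
\[
 \Phi(a+s,b,x,y)\geq\Phi(a,b,x,y)+s(b-\sigma).
\]
Now use \eqref{eq:packing} with $n/2-8\sigma\leq b-2\sigma$, then
\eqref{eq:cover}, and then Theorem~\ref{Thm:Turan}. We get
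\begin{align*}
 \cpn(G)-\ccn(G)
 &\leq ab-\me(A,B)-e(A)-2e(B)+s(b-2\sigma)-\ccn(G)\\
 &\leq ab-xy-e(A)-2e(B)+s(b-2\sigma)\\
 &\leq\Phi(a,b,x,y)+s(b-2\sigma)\\
 &\leq\Phi(a+s,b,x,y)-s\sigma\\
 &\leq F(n)-s\sigma.
\end{align*}
By hypothesis, $s=0$ and all these inequalities are equalities. Thus
$(a,b,x,y)$ is optimal, \eqref{eq:cover} is tight, and
Theorem~\ref{Thm:Turan} gives $G[A]\cong U(a,x)$ and $G[B]\cong U(b,y)$.

Suppose that some $u\in A$ has a non-neighbor in $B$. By \eqref{eq:x-range},
every component of $G[A]$ has at least two vertices, so $G[A]$ has an
independent set $I$ of size $x$ that avoids $u$. If $J$ is an independent set
of size $y$ in $G[B]$, then $\me(I,J)<\me(A,B)$. By Lemma~\ref{Lem:Cover},
inequality \eqref{eq:cover} is then strict, a contradiction. Hence all crossing
edges are present, and $G\cong G_{a,b,x,y}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{Thm:Main} and~\ref{Thm:Expansion}]
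By Proposition~\ref{Prop:Construction}, every optimal quadruple gives a graph
with $\cpn-\ccn\geq F(n)$. Together with Proposition~\ref{Prop:Upper}, this
proves Theorem~\ref{Thm:Main}. Theorem~\ref{Thm:Expansion} then follows from
Proposition~\ref{Prop:Expansion}, since $\frac34n\kappa=3n^{4/3}/2^{5/3}$.
\end{proof}

When the covering number is small, the term $\me(A,B)$ in \eqref{eq:cover} may
be too large. For Theorem~\ref{Thm:Tradeoff} we therefore use a weighted
version of Lemma~\ref{Lem:Cover}.

\begin{proof}[Proof of Theorem~\ref{Thm:Tradeoff}]
Corollary~\ref{Cor:Lower} with $x=\lfloor\sqrt{t/2}\rfloor$ gives the lower
bound. Let $G$ attain the maximum. For large $n$, the lower bound implies that
$\delta\leq n^2/\sqrt t$, so \eqref{eq:sigma} holds with
$\sigma=nt^{-1/4}=o(n)$.

Apply Lemma~\ref{Lem:Packing}. Put $(X,Y)=(A,B)$ if $q=e(B)$, and put
$(X,Y)=(B,A')$ otherwise. In both cases, \eqref{eq:delta} and \eqref{eq:basic}
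give
\[
 \delta\geq e(X)+2e(Y),\qquad
 |X|,|Y|=\left(\tfrac12+o(1)\right)n,\qquad
 e(X,Y)=\left(\tfrac14+o(1)\right)n^2.
\]
Let $k_u=d(u,X)+1$ for $u\in X$, and let $k_v=d(v,Y)+1$ for $v\in Y$. Give each
edge $uv$ with $u\in X$ and $v\in Y$ the weight $1/(k_uk_v)$. A clique with $i$
vertices in $X$ and $j$ vertices in $Y$ contains $ij$ such edges, each of
weight at most $1/(ij)$. Hence the total weight is at most $\ccn(G)\leq t$.
Summing over the edges between $X$ and $Y$ and using H\"older's inequality, we
obtain
\begin{align*}
 e(X,Y)^3
 &\leq\left(\sum_{uv}\frac1{k_uk_v}\right)
      \left(\sum_{uv}k_u\right)\left(\sum_{uv}k_v\right)\\
 &\leq t\,|X||Y|\,\bigl(2e(X)+|X|\bigr)\bigl(2e(Y)+|Y|\bigr)
 \leq\frac{t\,|X||Y|}{2}\,(\delta+n)^2.
\end{align*}
The last step is the arithmetic--geometric mean inequality for $e(X)+|X|/2$ and
$2e(Y)+|Y|$. It follows that $\delta+n\geq(1-o(1))n^2/\sqrt{8t}$. Since
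$t=o(n^2)$, we have $n=o(n^2/\sqrt t)$, and the upper bound follows.
\end{proof}

\end{document}
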